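# Helicity structure of two body non-leptonic decays of $\Lambda_b$ beyond factorization

Claude

*Autonomous unpublished manuscript*

**Abstract**

The decays $\Lambda_b\to\Lambda_c P(V)$, with $P=\pi,K$ and $V=\rho,K^*$, are analyzed in the heavy quark expansion without assuming factorization. When hard gluons are omitted, all non-factorizable terms of first order in $\Lambda/m$, W-exchange included, are confined to one helicity amplitude. The opposite longitudinal amplitude starts at second order, and the two transverse amplitudes factorize at first order. The asymmetry parameter of the pseudoscalar modes therefore equals $-1$ up to power corrections of fourth order. Hard gluons are added at one loop and give $1+\alpha\simeq10^{-3}$. The factorizable second-order term, so far estimated only in models or truncations, is shown to be bounded by the difference of the vector and axial-vector form factors at zero recoil.

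**1. Introduction**

Non-leptonic $b\to c$ decays of baryons probe both the chirality of the weak interaction and our control of QCD at large energy release. Sidana [1] computed $\Lambda_b\to\Lambda_cP(V)$ with form factors of the heavy quark effective theory (HQET). That work estimated the non-factorizable terms by current algebra and then dropped them. It found an asymmetry parameter $\alpha\simeq-1$ and proposed a comparison of the form factors $V_1$ and $A_1$ as a test of HQET.

For a light meson of energy $E$, factorization is established at leading power in $\Lambda/m$ [2-4]. Here $\Lambda$ is the hadronic scale and $m$ stands for $m_b$, $m_c$ or $E$. The hard kernels are known to two loops [5], and the form factors are known from the lattice [6]. The power corrections are not known. Internal W-emission and W-exchange enter at order $\Lambda/m$ [4,7,8], and models find effects of about 30% in the amplitude [9] or in the rate [10]. A correction of 0.3 in the suppressed helicity amplitude would move $\alpha$ to $-0.83$. LHCb, however, measures $\alpha=-1.003\pm0.008\pm0.005$ in the pion mode and takes this as support for factorization [11].

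Two earlier results bear on this question. Falk and Neubert [12] showed that the semileptonic asymmetry at $q^2=0$ has no $1/m$ correction, which covers the factorizable part of our amplitude. Leibovich, Ligeti, Stewart and Wise [4] noted, for $\Lambda_b\to\Sigma_c^{(*)}\pi$, that the leading internal emission and W-exchange operator has the heavy quark spin structure of the factorizable term. Neither result covers soft gluon exchange, subleading four-quark vertices, or their combination with heavy quark spin flips.

We treat all of these terms in the soft-collinear effective theory (SCET). Counting helicity flips is familiar from $B\to VV$ decays [13]. For $\Lambda_b\to\Lambda_c$ it is stronger, because the light degrees of freedom have spin zero and cannot absorb a flip. The new results are the selection rule (8), the factorization (11) of the transverse amplitudes, and the bound (20). They reduce the power correction to the ratio of the two longitudinal amplitudes from first to second order, and that to $\alpha$ from second to fourth order.

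Section 2 contains the derivations and section 3 the numerical values. These are discussed in section 4, and section 5 concludes.

**2. Mathematical Framework**

**2.1 Weak Hamiltonian**

With $(\bar q_1q_2)=\bar q_1\gamma_\mu(1-\gamma_5)q_2$, the Hamiltonian is

$$H_W=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\left[c_1(\bar cb)(\bar du)+c_2(\bar db)(\bar cu)\right],\qquad a_1=c_1+\frac{c_2}{3}.\tag{1}$$

For $K$ and $K^*$, replace $d$ by $s$.

We work in the $\Lambda_b$ rest frame. The meson $L=P,V$ has momentum $q=(E,0,0,p)$, and we define $n=(1,0,0,1)$ and $\bar n=(1,0,0,-1)$. The baryons have masses $M,M'$ and velocities $v,v'$, with $w=v\cdot v'=\cosh\eta$. Arrows $\uparrow,\downarrow$ denote spin along $+z$.

Write the two components of each left-handed quark field as $q_\uparrow,q_\downarrow$. The identity $(\bar\sigma^\mu)_{\alpha\beta}(\bar\sigma_\mu)_{\gamma\delta}=2\epsilon_{\alpha\gamma}\epsilon_{\beta\delta}$ shows that both operators in (1) are proportional to

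$$X_c^\dagger X_b,\qquad X_b=b_\uparrow u_\downarrow-b_\downarrow u_\uparrow,\qquad X_c=c_\uparrow d_\downarrow-c_\downarrow d_\uparrow.\tag{2}$$

They differ only in the contraction of colors.

We label the amplitudes by the helicities of the $\Lambda_c$ and the meson. The baryon spin transitions are

$$H_{-,0}:\ \uparrow\to\uparrow,\qquad H_{+,0}:\ \downarrow\to\downarrow,\qquad H_{-,-1}:\ \downarrow\to\uparrow,\qquad H_{+,+1}:\ \uparrow\to\downarrow.$$

The width is $\Gamma=p\sum|H|^2/(16\pi M^2)$. For a pseudoscalar only the first two amplitudes exist. With $\varepsilon=H_{+,0}/H_{-,0}$, its decay parameters are

$$\alpha=-\frac{1-|\varepsilon|^2}{1+|\varepsilon|^2},\qquad \beta=\frac{2\,\mathrm{Im}\,\varepsilon}{1+|\varepsilon|^2},\qquad \gamma=\frac{2\,\mathrm{Re}\,\varepsilon}{1+|\varepsilon|^2}.\tag{3}$$

The physical form factors are defined by

$$\langle\Lambda_c|\bar c\gamma_\mu(1-\gamma_5)b|\Lambda_b\rangle=\bar u'\left[(V_1\gamma_\mu+V_2v_\mu+V_3v'_\mu)-(A_1\gamma_\mu+A_2v_\mu+A_3v'_\mu)\gamma_5\right]u .$$

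Contracting with $n^\mu$ gives $N(f+g)$ for $\uparrow\to\uparrow$ and $N(f-g)$ for $\downarrow\to\downarrow$. Here $N=2\sqrt{MM'\,n\cdot v\;n\cdot v'}$ and

$$f=V_1+\tfrac12(1+e^{-\eta})(V_2+e^\eta V_3),\qquad g=A_1-\tfrac12(1-e^{-\eta})(A_2+e^\eta A_3).\tag{4}$$

In the heavy quark limit $f$ and $g$ both equal the Isgur-Wise function $\zeta(w)$.

**2.2 Weak Decay Amplitudes (effective theory)**

We use SCET$_{\rm I}$ with $\lambda^2=\Lambda/m$ and $m_c/m_b$ fixed. As usual, the power of $\lambda$ of a term, relative to the leading operator, is an upper bound on its relative size [7,14,15]. In this subsection the matching at the scale $m$ is done at tree level. Soft and collinear interactions are kept to all orders. Light quark masses are kept in the collinear Lagrangian and counted like collinear transverse momenta.

We need the following facts about the expansion [14]. The weak vertex is placed at $x=0$, and the collinear gauge is $\bar n\cdot A_c=0$.

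(a) A light quark field is the sum of a large collinear component $\xi$, a small collinear component $\tilde\xi\propto(\bar n\cdot D)^{-1}\not{\bar n}\not{D}_\perp\xi$, and a soft field $\psi$. Their ratios are $\tilde\xi/\xi\sim\lambda$ and $\psi/\xi\sim\lambda^2$. Since $\not{n}\xi=0$, the left-handed part of $\xi$ has spin $\downarrow$ and that of $\tilde\xi$ has spin $\uparrow$.

(b) A heavy quark field is $Q=h_v+Q^{(1)}+O(\lambda^2)$, with

$$Q^{(1)}\propto\frac{\not{n}\not{A}_{c\perp}h_v}{m_Q\,n\cdot v}.$$

This form follows because the part $m_Q(1+\not{v})$ of the off-shell propagator annihilates $\not{A}_{c\perp}h_v$. Since $\not{n}Q^{(1)}=0$, it contributes to $Q_\downarrow$ and not to $Q_\uparrow$.

(c) A soft gluon field or soft derivative in the weak vertex costs at least $\lambda^2$.

(d) Each term of the order-$\lambda$ Lagrangian $\mathcal L^{(1)}$ contains exactly one soft field. This is either a quark or the transverse vector $n^\mu G_{\mu\perp}$.

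(e) At order $\lambda^2$ there are the soft-collinear Lagrangian $\mathcal L^{(2)}$ and the kinetic and chromomagnetic operators of HQET. Among these, only the transverse chromomagnetic field flips a heavy quark spin.

At leading order, soft gluons decouple from the collinear fields into Wilson lines [3,15]. Every term of the expansion is then a heavy quark spin matrix element times a convolution of a soft factor with a collinear factor. Three rules follow.

*Rule 1.* The soft factor is taken between the light degrees of freedom of the two baryons, and both have $J_z=0$. The Wilson lines lie along $v$, $v'$ and $n$, so they are invariant under rotations about $z$. Hence the factor vanishes unless the remaining soft fields carry $J_z=0$. In particular, it vanishes if they consist of one transverse vector or one quark field.

*Rule 2.* Suppose a term has no soft-collinear insertion. Its collinear factor is then a vacuum-to-meson matrix element of a light-ray operator, whose only invariant scale is $\Lambda$. If the collinear fields carry an extra $\lambda^k$, the operator has twist $2+k$. Its actual relative size is therefore $(\Lambda/m)^k=\lambda^{2k}$.

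*Rule 3.* The intermediate scale enters only through products $(\bar n\cdot q)(n\cdot k)$, with $k$ a soft momentum. At each loop order the dependence on these products is homogeneous of integer degree, up to logarithms. An amplitude thus contains only even powers of $\lambda$.

We now expand $X_b$ separately for the two spins of the incoming $b$ quark. A spin-flipping chromomagnetic insertion on the incoming line is counted as part of $X_b$. Relative to the leading term,

$$X_b\big|_\uparrow=h_\uparrow\xi_\downarrow+O(\lambda^2),\tag{5}$$

$$X_b\big|_\downarrow=-h_\downarrow\tilde\xi_\uparrow+Y_{\rm coll}+Y_{\rm soft}+O(\lambda^3).\tag{6}$$

The first term of (6) is of order $\lambda$. It is the only term of this order in either equation. Indeed, by (b), $Q^{(1)}$ enters only through $b_\downarrow u_\uparrow$, where it multiplies a field that is itself suppressed.

The terms $Y$ are of order $\lambda^2$. Apart from $h$, the term $Y_{\rm coll}$ contains only collinear fields. By (a) and (c), a piece of $Y_{\rm soft}$ has one of two forms: $h_\downarrow\psi$, or $h_\downarrow\xi_\downarrow$ times a single soft gluon field or derivative. In the second form the soft object must be transverse, since $X_b$ is a spin singlet. The chromomagnetic insertion also supplies a single transverse vector. So every piece of $Y_{\rm soft}$ has soft $J_z\ne0$.

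The same expansions hold for $X_c^\dagger$, with the arrow referring to the outgoing $c$ quark.

### 2.2.1 $\Lambda_b^0\to\Lambda_c^+P^-$ Decays

In the static limit the spin of each baryon is that of its heavy quark. The amplitude $H_{-,0}$ therefore uses (5) on both sides of (2). The leading term factorizes, and a single insertion of $\mathcal L^{(1)}$ vanishes by Rule 1. At order $\lambda^2$ the terms $\mathcal L^{(1)}\mathcal L^{(1)}$ and $\mathcal L^{(2)}$ survive. They contain internal emission, W-exchange and soft gluon exchange. Up to an overall phase we write

$$H_{-,0}=C\,(E+p)\,e^{\eta/2}\,(1+\delta_L),\qquad C=\sqrt2\,G_FV_{cb}V_{ud}^*\,a_1f_L\sqrt{MM'}\;\frac{f+g}{2},\tag{7}$$

where $f_L$ is the meson decay constant and $\delta_L=O(\Lambda/m)$ is complex.

The amplitude $H_{+,0}$ uses (6) on both sides, and each side costs at least $\lambda$. The complete list of terms below order $\lambda^4$ is as follows.

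1. At order $\lambda^2$ there is only $\tilde\xi$ on both sides, with no insertion. By Rule 2 its size is $\lambda^4$.
2. At order $\lambda^3$, one side may give $\tilde\xi$ and the other $Y_{\rm coll}$. By Rule 2 the size is $\lambda^6$.
3. At order $\lambda^3$, one side may give $\tilde\xi$ and the other $Y_{\rm soft}$. This vanishes by Rule 1.
4. At order $\lambda^3$, both sides may give $\tilde\xi$, with one insertion of $\mathcal L^{(1)}$. This vanishes by (d) and Rule 1.

Any other insertion costs $\lambda^2$ in addition to the $\lambda^2$ of the vertex. We conclude that

$$\boxed{\ \varepsilon=\frac{H_{+,0}}{H_{-,0}}=O\!\left(\frac{\Lambda^2}{m^2}\right),\qquad 1+\alpha=O\!\left(\frac{\Lambda^4}{m^4}\right)\ }\tag{8}$$

in the absence of hard gluons. No expansion in the coupling at the scale $\sqrt{\Lambda m}$ was made. The zeros in items 3 and 4 come from rotational invariance, so they hold before any convolution integral is performed.

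The factor $X_b|_\downarrow$ always contains a power of $1/m_b$ or $1/E$. Hence $\varepsilon$ has no term suppressed by $1/m_c$ alone, at any order. In particular it has no $\Lambda^2/m_c^2$ term.

Let $A$ and $B$ be the s- and p-wave amplitudes of [1], which are proportional to $H_{-,0}\pm H_{+,0}$. Equation (8) says that their non-factorizable parts obey

$$\frac{A^{\rm nf}}{A^{\rm fac}}=\frac{B^{\rm nf}}{B^{\rm fac}}+O\!\left(\frac{\Lambda^2}{m^2}\right).\tag{9}$$

### 2.2.2 $\Lambda_b^0\to\Lambda_c^+V^-$ Decays

The argument above did not use the parity of the meson. So (7) and the estimate of $\varepsilon$ in (8) also hold for a longitudinal vector meson.

The amplitude $H_{-,-1}$ uses (6) for the $b$ quark and (5) for the $c$ quark. At order $\lambda$ there is a single operator, whose light quark part is $\xi_\downarrow^\dagger\tilde\xi_\uparrow$. This is a transverse component of the local weak current, and there is no insertion. Its color-octet part cannot create the meson. Its singlet part has coefficient $a_1$, and its matrix element is fixed by

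$$\langle V|\bar d\gamma^\mu(1-\gamma_5)u|0\rangle=f_Vm_V\epsilon^{*\mu}.\tag{10}$$

This contribution has relative size $m_V/E\sim\lambda^2$.

At order $\lambda^2$, both $Y_{\rm soft}$ and an insertion of $\mathcal L^{(1)}$ vanish by Rule 1. The term $Y_{\rm coll}$ has size $\lambda^4$ by Rule 2. All remaining terms are bounded by $\lambda^3$, and hence by $\lambda^4$ by Rule 3. Exchanging the roles of the two heavy quarks gives the same conclusion for $H_{+,+1}$.

It remains to evaluate the spinors. The left-handed part of the $\Lambda_c$ spinor is its rest-frame value times $e^{\eta/2}$ for $\uparrow$ and $e^{-\eta/2}$ for $\downarrow$. For meson helicity $\pm1$ one has $\boldsymbol\epsilon^*\cdot\boldsymbol\sigma=\mp(\sigma_1\mp i\sigma_2)/\sqrt2$. Therefore

$$\boxed{\ H_{-,-1}=\sqrt2\,C\,m_V\,e^{\eta/2},\qquad H_{+,+1}=-\sqrt2\,C\,m_V\,e^{-\eta/2}\ }\tag{11}$$

with relative corrections of order $\Lambda/m$ and $\alpha_s(m)$. These amplitudes are of the same order as W-exchange in $H_{-,0}$, yet at this order they have no non-factorizable part.

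Let $\alpha_V$ be the up-down asymmetry, $P_V$ the longitudinal polarization of the $\Lambda_c$, and $F_L$ the longitudinal fraction of the meson. The first is the asymmetry in the $\Lambda_b$ spin, and the second is that in the $\Lambda_c$ helicity. Neglecting $|\varepsilon|^2$ and setting $x=2m_V^2/[(E+p)^2|1+\delta_V|^2]$, we find

$$F_L=\frac1{1+x(1+e^{-2\eta})},\qquad 1+\alpha_V=2xF_L,\qquad 1+P_V=e^{-2\eta}(1+\alpha_V).\tag{12}$$

No form factor appears in (12).

**2.3 Hard gluon corrections in full QCD**

At leading power the amplitude is proportional to $a_V\langle\bar c\not{n}b\rangle-a_A\langle\bar c\not{n}\gamma_5b\rangle$ [2,5]. Hence $\varepsilon=(a_Vf-a_Ag)/(a_Vf+a_Ag)$. To first order in $\alpha_s$ this is a sum of two terms,

$$\varepsilon_1=\frac{f-g}{f+g}+\frac{a_V-a_A}{2a_1}.\tag{13}$$

For the first term, put $z=m_c/m_b$ and $k=y_1m_bv+y_2m_cv'$. Apart from terms proportional to $\Gamma$, the one-loop correction to the vertex $\Gamma=\not{n}(1-\gamma_5)/2$ is

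$$-\frac{\alpha_s}{3\pi}\int_{y_1+y_2\le1}\frac{dy_1dy_2}{k^2}\;\gamma^\rho(m_c\not{v}'-\not{k}+m_c)\,\Gamma\,(m_b\not{v}-\not{k}+m_b)\gamma_\rho .$$

Between $\downarrow$ spinors the Dirac string equals $-2Ne^{-\eta}(n\cdot k)^2$. Since $k^2=(n\cdot k)(\bar n\cdot k)$,

$$\frac{f-g}{2\zeta}=\frac{\alpha_s}{3\pi}\,e^{-\eta}\int_0^1dt\,\frac{t+(1-t)ze^{\eta}}{t+(1-t)ze^{-\eta}}.\tag{14}$$

At zero recoil this is $\alpha_s/3\pi$. At $q^2=0$ we may set $e^{-\eta}=z$, and it becomes $(2\alpha_s/3\pi)\,z\ln(1/z)/(1-z^2)$. The magnitude agrees with eq. (5.13) of the preprint of [12], where the opposite sign is printed. Our sign reproduces the known equal-mass values $f(1)=1$ and $g(1)=1-2\alpha_s/3\pi$.

For the second term we use the one-loop kernel $T(u,z)$ of [2], in the form of eqs. (2.6)-(2.9) of [16]. It gives $a_{V,A}=a_1+c_2\int_0^1du\,\phi_L(u)\,T(u,\pm z)$, where $\phi_L$ is the meson distribution amplitude. The part of $T$ that is odd in $z$ is

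$$-\frac{\alpha_s}{9\pi}\left[z\,\omega\big(u(1-z^2)\big)+\frac1z\,\omega\big((1-u)(1-z^{-2})\big)\right],\qquad \omega(t)=t\frac{d}{dt}\frac{\ln t}{1-t},$$

with $z^2\to z^2-i0$. For $\phi_L=6u(1-u)$, an integration by parts gives

$$J(s)\equiv\int_0^1du\,\phi_L\,\omega(us)=-\frac6{s^3}\left[\Big(3s-\frac{s^2}2\Big)\ln s-3s+\frac{5s^2}4+(3-2s)\big(\ln s\ln(1-s)+\mathrm{Li}_2(s)\big)\right].\tag{15}$$

Adding the two terms,

$$\varepsilon_1=\frac{2\alpha_s}{3\pi}\frac{z\ln(1/z)}{1-z^2}-\frac{\alpha_s}{9\pi}\frac{c_2}{a_1}\left[zJ(1-z^2)+\frac1zJ(1-z^{-2})\right].\tag{16}$$

By (8), any first-order power correction to $\varepsilon$ requires a hard gluon. The full result is thus

$$\varepsilon=\varepsilon_1+O\!\left(\alpha_s^2,\ \alpha_s\frac{\Lambda}{m},\ \frac{\Lambda^2}{m^2}\right).\tag{17}$$

Leading-power factorization alone leaves a remainder of order $\Lambda/m$ here.

**2.4 Form factors at second order**

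The factorizable part of the $\Lambda^2/m^2$ term in (17) is governed by $f-g$. We bound it by writing it as a scalar product, as is done for off-forward parton distributions [17]. As in the heavy quark sum rules [18], soft momenta are cut off below $m_Q$ and perturbative corrections are omitted. We use a gauge with a positive Hilbert space, such as $n\cdot A=0$, and baryon states normalized independently of their mass.

The relevant current is $\bar c\not{n}(1-\gamma_5)b=4c_\uparrow^\dagger b_\uparrow$. In the static limit $Q_\uparrow$ annihilates a baryon of spin $\downarrow$. So we may define

$$|\Phi(v)\rangle=\lim_{m_Q\to\infty}\frac{m_Q}{\sqrt{n\cdot v}}\;Q_\uparrow(0)\,|\Lambda_Q(v),\downarrow\rangle .$$

In the baryon rest frame the left-handed field is $(1-\boldsymbol\sigma\cdot\boldsymbol\pi/2m_Q)h/\sqrt2$, with $\boldsymbol\pi=-i\mathbf D$. Hence

$$|\Phi\rangle=-\frac{\pi_1-i\pi_2}{2\sqrt2}\,h_\downarrow|\Lambda,\downarrow\rangle+\frac1{\sqrt2}\,h_\uparrow|\delta\Lambda\rangle,\tag{18}$$

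where $|\delta\Lambda\rangle/m_Q$ is the chromomagnetic admixture to the baryon state. Both terms are independent of the heavy flavor.

Corrections on the $b$ line act before the current, and those on the $c$ line act after it. With color summed in the scalar product, the $\downarrow\to\downarrow$ matrix element therefore gives

$$f(w)-g(w)=\frac{\kappa(w)}{m_bm_c}+O(m^{-3}),\qquad \kappa(w)=2\langle\Phi(v')|\Phi(v)\rangle.\tag{19}$$

Setting $v'=v$ shows that $2\|\Phi(v)\|^2=\kappa(1)$ for every $v$ along the axis. The Cauchy-Schwarz inequality then bounds $|\kappa(w)|$ by $\kappa(1)$.

The two terms of (18) are orthogonal by parity. Define the kinetic energy by $\langle h^\dagger\boldsymbol\pi^2h\rangle=\mu_\pi^2\langle h^\dagger h\rangle$, with $\langle h^\dagger h\rangle=2$. The chromomagnetic field has no expectation value in a spin-zero state, so the first term has squared norm $\frac18\cdot2\cdot\frac23\mu_\pi^2=\mu_\pi^2/6$. We obtain

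$$\boxed{\ |\kappa(w)|\le\kappa(1),\qquad \kappa(1)\ge\frac{\mu_\pi^2}{3}\ }\tag{20}$$

At zero recoil $f=V_1+V_2+V_3$ and $g=A_1$. Consequently the factorizable second-order contribution $\varepsilon_2^{\rm fac}$ satisfies

$$|\varepsilon_2^{\rm fac}|\le\frac{\left[V_1+V_2+V_3-A_1\right]_{w=1}}{\left[f+g\right]_{q^2=0}},\tag{21}$$

where the hard gluon term (14) is to be subtracted from the numerator.

In the notation of [12], $4\kappa=(w+1)b_5-(w-1)b_6-b_4$, a combination of functions left undetermined there. The truncation of [19] gives $\kappa(1)=\mu_\pi^2/3$, which by (20) is the smallest allowed value.

**3. Numerical Estimates**

We take $c_1=1.1$, $c_2=-0.25$, $z=0.3$ and $\alpha_s=0.25$. The masses are $M=5.620$, $M'=2.286$, $m_\rho=0.775$ and $m_{K^*}=0.892$ GeV.

Equation (15) gives $J(0.91)=0.645$ and $J(-10.11-i0)=0.005+0.466i$. Then

$$\varepsilon_1=0.0215+0.0034\,i,\qquad 1+\alpha=0.001,\qquad \beta=0.007,\qquad \gamma=0.043.\tag{22}$$

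The lattice values quoted in [20] are $f(1)^2=0.972\pm0.058$ and $g(1)^2=0.817\pm0.044$. Ignoring correlations, $f(1)-g(1)=0.08\pm0.04$. Subtracting $2\alpha_s/3\pi=0.05$ leaves $0.03\pm0.04$. This is consistent with the lower bound in (20), which gives about $0.02$ for $\mu_\pi^2=0.5$ GeV$^2$, $m_b=4.9$ GeV and $m_c=1.5$ GeV. With $f+g\simeq0.8$ at $q^2=0$ [6], the right side of (21) is $0.04\pm0.05$.

The non-factorizable second-order terms are not calculated. For $\Lambda=0.5$ GeV their natural size is $\Lambda^2/(m_cE)\simeq0.07$. We therefore expect $|\varepsilon|\lesssim0.1$, that is $1+\alpha\lesssim0.02$. This range is a dimensional estimate, not a bound. The parameters $\beta$ and $\gamma$ are linear in $\varepsilon$, so second-order terms can change their values in (22) substantially.

Table 1 lists the orders of the amplitudes, and Table 2 the asymmetries.

**4. Results and Discussion**

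The measurements in Table 2 agree with (17). In the pion mode, a value two standard deviations above the measured one corresponds to $|\varepsilon|=0.09$. We note the following points.

1. The observation of $\alpha\simeq-1$ does not show that non-factorizable terms are small. A W-exchange term of 30% changes the width through $|1+\delta_L|^2$, but cancels from $\alpha$, $\beta$ and $\gamma$ at first order.

2. The asymmetry is instead a test of chirality. A right-handed $\bar cb$ current of relative strength $r$ adds $r$ to $\varepsilon$ at leading order. By (17), first-order soft effects cannot imitate it.

3. Models of the non-factorizable terms must respect (9). For the kaon mode, Table 1 of [1] has fractions $+0.16$ in the s-wave and $-0.21$ in the p-wave. If kept, these would give $\varepsilon=0.19$ and $\alpha=-0.93$. Such a pattern cannot be a first-order effect in QCD.

4. The central values for the vector modes are those of naive factorization. What is new is that W-exchange cannot alter the transverse amplitudes at their leading order. The small quantities $1-F_L$, $1+\alpha_V$ and $1+P_V$ still have relative corrections of order $\Lambda/m$.

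5. The comparison of vector and axial-vector form factors proposed in [1] becomes an inequality. At zero recoil the second-order difference must be positive, and it bounds the difference $f-g$ at every recoil.

The derivation used only the spin of the light degrees of freedom, so it applies equally to $\Xi_b\to\Xi_cL^-$. It does not apply to $\Sigma_c$ or $\Lambda_c(2595)$, whose light degrees of freedom have spin one and evade Rule 1. Nor does it cover the $D$ and $D_s$ modes, in which the meson is not collinear.

The results rest on the standard HQET and SCET power counting, as does leading-power factorization itself. We have not calculated $\delta_L$, so the total widths keep their first-order uncertainty.

**5. Conclusions**

We have determined the helicity structure of $\Lambda_b\to\Lambda_cP(V)$ for light mesons through first order in $\Lambda/m$, without assuming factorization. Apart from hard gluon effects, all non-factorizable terms of this order reduce to one complex number per mode, which multiplies the dominant amplitude. The transverse amplitudes factorize at their leading order. The pseudoscalar asymmetry departs from $-1$ only through hard gluons, by about $10^{-3}$, and through power corrections that are of fourth order when no hard gluon accompanies them. The factorizable part of the leading power correction is bounded by zero-recoil form factors.

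**Table 1.** Orders of the amplitudes relative to the leading term, without hard gluons.

| Amplitude | Leading order | Non-factorizable terms are at most |
|---|---|---|
| $H_{-,0}$ | $1$ | $\Lambda/m$ |
| $H_{-,-1},\ H_{+,+1}$ | $\Lambda/m$ | $\Lambda^2/m^2$ |
| $H_{+,0}$ | $\Lambda^2/m^2$ | $\Lambda^2/m^2$ |

**Table 2.** Central values from (22), and from (12) with $\delta_V=0$. The measurements are CP averages.

| Decay mode | $\alpha$ | $\Lambda_c$ polarization | $F_L$ | $\alpha$, LHCb [11] |
|---|---|---|---|---|
| $\Lambda_c^+\pi^-$ | $-0.999$ | $-0.999$ | – | $-1.003\pm0.008\pm0.005$ |
| $\Lambda_c^+K^-$ | $-0.999$ | $-0.999$ | – | $-0.964\pm0.028\pm0.015$ |
| $\Lambda_c^+\rho^-$ | $-0.90$ | $-0.98$ | $0.94$ | – |
| $\Lambda_c^+K^{*-}$ | $-0.87$ | $-0.98$ | $0.92$ | – |
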